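\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Dynamical Amrein--Berthier uncertainty]{An Elementary Proof of the
Nonrefocusing Criterion for Dynamical Amrein--Berthier Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Amrein--Berthier inequality, magnetic Schr\"odinger equation,
Fourier integral operators, Hilbert--Schmidt operators}
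\subjclass[2020]{35Q41, 35S30, 42B37}

\begin{abstract}
D'Ancona, Fiorletta and Nicola showed that vertical nonrefocusing of a
canonical transformation makes the associated localized Fourier integral
operators compact, and deduced a two--time Amrein--Berthier inequality for
Hamiltonians of Yajima type. We give elementary proofs of both theorems.
The first takes a few lines once the spatial cutoff is chosen as the Gabor
window. The second follows from an energy estimate along classical
trajectories and the Fredholm alternative, without wave front sets,
a parametrix or the wave equation. The proof also shows that the
potential need not be bounded from below.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dynamical uncertainty principle} says that a nonzero solution of
a dispersive equation cannot be too concentrated at two distinct times.
The model for the results considered here is the theorem of Amrein and
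Berthier \cite{AB} and Benedicks \cite{Be}, by which a nonzero function in
$L^2$ and its Fourier transform never both have supports of finite
measure. For a solution $u(t)=e^{-itH}u(0)$ of the Schr\"odinger equation,
the corresponding estimate is
\begin{equation}\label{eq:intro}
 \|u(t)\|_{L^2}\le C\bigl(\|u(0)\|_{L^2(E^c)}+\|u(T)\|_{L^2(F^c)}\bigr).
\end{equation}
For the free equation see \cite{WWZ}. D'Ancona and Fiorletta \cite{DF}
proved \eqref{eq:intro} for compact $E,F$, strictly sublinear magnetic
potentials and strictly subquadratic electric potentials. Their plan,
which we keep, is to show first that the localized propagator is compact
and then that its norm is less than one.

The limiting rates of growth were reached by D'Ancona, Fiorletta and
Nicola \cite{DFN}. Some times $T$ must now be excluded, as the harmonic
oscillator shows, and their hypothesis is \emph{vertical nonrefocusing}:
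a classical particle leaving the origin with large momentum $\eta$ is
found at time $T$ at a distance comparable to $|\eta|$. They obtain a
compactness theorem for Fourier integral operators
\cite[Theorem 3.4]{DFN} by propagating the Gabor wave front set. They
transfer it to $e^{-iTH}$ through Yajima's short time parametrix \cite{Y}
and the calculus of \cite{CGNR,Ta}. Finite speed of propagation for the
wave equation, Burnside's theorem and local unique continuation then give
\eqref{eq:intro}; this is \cite[Theorem 5.1]{DFN}.

We prove both theorems, in full, by testing on the functions
$\psi_\eta=e^{i\eta\cdot x}\psi$, where $\psi$ is a spatial cutoff. By
Parseval's identity, an operator $\psi S\psi$ is Hilbert--Schmidt as soon
as $\|\psi S\psi_\eta\|_{L^2}$ is square summable over a suitable lattice.
For a Fourier integral operator this can be read off the definition of
the class, with $\psi$ as the window. That is the whole proof of
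Theorem \ref{the:FIO}.

For the propagator we check summability directly, so that Fourier
integral operators play no part in the proof of \eqref{eq:intro}. The
Heisenberg equations and Gronwall's inequality show that
$e^{-iTH}\psi_\eta$ stays close to the classical particle, which is far
from $\supp\psi$. Estimating a wave packet in the frame of its trajectory
is an old idea, see Hepp \cite{He} and Tataru \cite{Ta}. With a magnetic
field, a Gronwall estimate for weighted second moments appears in
\cite{BP}, and a wave packet parametrix in \cite{FW}. The obstacle in our
setting is that the Lorentz force has gradient of size $|\eta|$. It costs
only $\log|\eta|$ after integration in time, and a large weight on the
position variables makes this loss harmless.

For the last step, Theorem \ref{the:AB}, we follow the
compactness--uniqueness method of Bardos, Lebeau and Rauch \cite{BLR} and
let $H$ itself act on the finite dimensional space of states localized at
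both times. The Fredholm alternative shows that this space lies in the
domain of $H$, as in Lax's theory of symmetrizable operators \cite{La}.
Compactly supported eigenfunctions are then excluded by an inequality of
Tr\`eves \cite{Tr}, whose short proof we include. Since no wave equation
is involved, the lower bound on the potential assumed in \cite{DFN} is not
needed. Beyond textbook analysis, the proof of \eqref{eq:intro} quotes
only the essential selfadjointness of $H$.

Section \ref{sec:tools} contains the definitions and two elementary
tools. Sections \ref{sec:FIO} and \ref{sec:prop}, which are independent of
each other, prove compactness for Fourier integral operators and for the
propagator. The uncertainty inequality is proved in Section
\ref{sec:main}.

\section{Elementary tools}\label{sec:tools}

\subsection{Notation}

The norm and inner product of $L^2=L^2(\rd)$ are $\|\cdot\|$ and
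$\langle\cdot,\cdot\rangle$, the Schwartz space is $\cS$, and
$\jb{x}=(1+|x|^2)^{1/2}$. Positive constants $c,C$ may change from line to
line and never depend on the frequency $\eta$.

Given compact sets $E,F\subset\rd$, we fix a closed ball
$\Omega\supset E\cup F$ and a function
\[
 \psi\in C_c^\infty(\rd),\qquad 0\le\psi\le1,\qquad \{\psi=1\}=\Omega,
\]
and we put $\psi_\eta(x)=e^{i\eta\cdot x}\psi(x)$. For every bounded
operator $S$ we have $\one_FS\one_E=\one_F(\psi S\psi)\one_E$.

\subsection{The Hilbert--Schmidt norm of a localized operator}

Let $Q\supset\supp\psi$ be a cube of side $\ell$ and let
$\mathcal Z=(2\pi/\ell)\mathbb Z^d$. The operator $\psi S\psi$ vanishes on
$L^2(Q^c)$ and takes values in $L^2(Q)$. Using the orthonormal basis
$\{\ell^{-d/2}e^{i\eta\cdot x}\}_{\eta\in\mathcal Z}$ of $L^2(Q)$, we get
\begin{equation}\label{eq:HS}
 \|\psi S\psi\|_{HS}^2
 =\ell^{-d}\sum_{\eta\in\mathcal Z}\|\psi S\psi_\eta\|^2
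 =\ell^{-2d}\sum_{\eta,\xi\in\mathcal Z}
   |\langle S\psi_\eta,\psi_\xi\rangle|^2 .
\end{equation}

\subsection{Compactly supported solutions}(\cite{Tr})

\begin{proposition}\label{pro:UC}
If $f\in H^2(\rd)$ has compact support and
$|\Delta f|\le C(|f|+|\nabla f|)$ almost everywhere, then $f=0$.
\end{proposition}

\begin{proof}
For $\tau\ge1$ let $a_j=\partial_j+\tau x_j$ and $Z=\sum_ja_j^2$. Then
$[a_j,a_k^*]=2\tau\delta_{jk}$, so that
$[Z,Z^*]=4\tau\sum_j(a_ja_j^*+a_j^*a_j)$. These two identities give
\[
 \|Z^*w\|^2\ge4\tau\sum_j\|a_j^*w\|^2\ge8\tau^2\|w\|^2
\]
for $w\in C_c^\infty$, and by density for compactly supported $w\in H^2$.
Take $w=\rho f$ with $\rho=e^{\tau|x|^2/2}$. Since
$a_j^*(\rho f)=-\rho\,\partial_jf$, we obtain
\[
 \|\rho\Delta f\|^2\ge4\tau\|\rho\nabla f\|^2\ge8\tau^2\|\rho f\|^2 .
\]
The hypothesis now gives
$\|\rho\Delta f\|\le C\tau^{-1/2}\|\rho\Delta f\|$. For large $\tau$ all
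three terms above therefore vanish.
\end{proof}

\subsection{Canonical transformations and nonrefocusing}
(\cite{CGNR,DFN,Ta})

A \emph{tame canonical transformation} is a smooth symplectic map
$\chi:\R^{2d}\to\R^{2d}$ whose derivatives of each order $\ge1$ are
bounded. A symplectic matrix has the same norm as its inverse, so $\chi$
is a bi-Lipschitz diffeomorphism by Hadamard's theorem.

Write $\pi(x,\xi)g(y)=e^{i\xi\cdot y}g(y-x)$. The class $FIO(\chi)$
consists of the operators $S$ such that, for every $N$,
\begin{equation}\label{eq:FIO}
 |\langle S\pi(z)g,\pi(w)g\rangle|\le C_N(1+|w-\chi(z)|)^{-N},
 \qquad z,w\in\R^{2d}.
\end{equation}
Here $g$ is any nonzero function in $\cS$; the class is the same for all
choices \cite[Lemma 3.3]{CGNR}, and its elements are bounded on $L^2$.

A map $\chi$ satisfies the \emph{vertical nonrefocusing condition} of
\cite{DFN} if, for large $|\eta|$, the point $\chi(0,\eta)$ avoids a fixed
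open conic neighborhood of $\{0\}\times(\rd\setminus\{0\})$. By
compactness of the unit sphere, every such neighborhood contains a cone
$\{(x,\zeta):|x|<c|\zeta|\}$. The condition thus means that, for some
$C,R>0$,
\begin{equation}\label{eq:NR}
 (x,\zeta)=\chi(0,\eta),\quad|\eta|>R
 \qquad\Longrightarrow\qquad|\zeta|\le C|x| .
\end{equation}

\section{Compactness for Fourier integral operators}\label{sec:FIO}

The following statement contains \cite[Theorem 3.4]{DFN}.

\begin{theorem}[Localized Fourier integral operators]\label{the:FIO}
Suppose that $\chi$ is a tame canonical transformation with the property
\eqref{eq:NR} and that $S\in FIO(\chi)$. For all compact $E,F\subset\rd$,
the operator $\one_FS\one_E$ is Hilbert--Schmidt, and in particular
compact.
\end{theorem}

\begin{proof}
Let $(x,\zeta)=\chi(0,\eta)$. Since $\chi^{-1}$ is Lipschitz,
$|\eta|\le C(1+|x|+|\zeta|)$. Together with \eqref{eq:NR}, this gives
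$|\eta|+|\zeta|\le C(1+|x|)$ for all $\eta$. Hence, for every $\xi\in\rd$,
\[
 |\eta|+|\xi|\le|\eta|+|\zeta|+|\xi-\zeta|
 \le C\bigl(1+|(0,\xi)-\chi(0,\eta)|\bigr).
\]
Now \eqref{eq:FIO} with $g=\psi$, $z=(0,\eta)$ and $w=(0,\xi)$ yields
\[
 |\langle S\psi_\eta,\psi_\xi\rangle|\le C_N(1+|\eta|+|\xi|)^{-N}.
\]
Taking $N>d$, we see that the last sum in \eqref{eq:HS} is finite.
\end{proof}

\section{Compactness for the Schr\"odinger propagator}\label{sec:prop}

We consider the time independent Hamiltonians of
\cite[Section 5]{DFN}, without the lower bound on the potential. Put
$P=-i\nabla-A(x)$ and $B_{jk}=\partial_jA_k-\partial_kA_j$, so that
$[P_j,P_k]=iB_{jk}$.

\begin{definition}\label{def:H}
The operator $H_0=\frac12P^2+V$ is of \emph{Yajima type} if
$A:\rd\to\rd$ and $V:\rd\to\R$ are smooth and, for some $\varepsilon>0$,
\begin{equation}\label{eq:Y}
 |\partial^\alpha A(x)|+|\partial^\alpha\nabla V(x)|
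 +\jb{x}^{1+\varepsilon}|\partial^\alpha B(x)|\le C_\alpha,
 \qquad|\alpha|\ge1 .
\end{equation}
A real potential $W$ is \emph{regular} if it is smooth, its derivatives
of each order $\ge2$ are bounded, and $\nabla W(x)=o(|x|)$ at infinity. It
is \emph{admissible} if it is a uniform limit of regular potentials.
\end{definition}

By mollification, every real $W\in C^1$ with bounded gradient is
admissible. Note that $B$ is bounded, and that $H_0+W$ is again of Yajima
type if $W$ is regular. For admissible $W$, the potential $V+W$ is
continuous and bounded below by $-C\jb{x}^2$. Under these conditions
$H_0+W$ is essentially selfadjoint on $C_c^\infty$ \cite{IK}, and hence on
$\cS$. We use the same symbol for its closure.

The first proposition is well known, see \cite{Y}, and serves only to
justify our computations.

\begin{proposition}\label{pro:S}
If $H_0$ is of Yajima type and $f\in\cS$, then $t\mapsto e^{-itH_0}f$
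belongs to $C^1(\R;\cS)$.
\end{proposition}

\begin{proof}
Let $\Lambda=|x|^2-\Delta$. By \eqref{eq:Y} and Taylor's formula,
$[H_0,x_j]$ and $[H_0,\partial_j]$ are combinations of
$1,x_k,\partial_k$ whose coefficients are bounded together with all their
derivatives. So $[H_0,\Lambda^m]$ is a combination of the
$x^\alpha\partial^\beta$, $|\alpha|+|\beta|\le2m$, with bounded
coefficients, and $\|[H_0,\Lambda^m]f\|\le C_m\|\Lambda^mf\|$. The same
bound holds for the finite rank operators $K_n=R_nH_0R_n$, where
$R_n=\one_{[0,n]}(\Lambda)$. Gronwall's inequality gives
$\|\Lambda^me^{-itK_n}f\|\le e^{C_m|t|}\|\Lambda^mf\|$. Since $K_n\to H_0$
on the core $\cS$, the groups converge strongly
\cite[Theorems VIII.21 and VIII.25]{RS}. Thus $e^{-itH_0}f$ is locally
bounded in $\cS$, and so are its time derivatives, which have the same
form.
\end{proof}

Fix $T\ne0$ and let $I$ be the closed interval with endpoints $0$ and $T$.
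Let $\chi_t$ be the Hamiltonian flow of $\frac12|\xi-A(x)|^2+V(x)$. Then
$\chi_t(0,\eta)=(q(t),\dot q(t)+A(q(t)))$, where
\begin{equation}\label{eq:Newton}
 \ddot q=B(q)\dot q-\nabla V(q),\qquad q(0)=0,\quad\dot q(0)=\eta-A(0).
\end{equation}
A fast particle spends little time near the origin. We need the following
form of this fact, a variant of \cite[Lemma 2.1]{Y}.

\begin{proposition}\label{pro:traj}
For large $|\eta|$ we have $c|\eta|\le|q|+|\dot q|\le C|\eta|$ on $I$, and
\begin{equation}\label{eq:traj}
 \int_I\frac{|\dot q|}{\jb{q}}\,dt\le C\log|\eta|,\qquad
 \int_I\frac{|\dot q|}{\jb{q}^{1+\varepsilon}}\,dt\le C .
\end{equation}
The constants and the threshold for $|\eta|$ depend on $V$ only through a
bound for $|\nabla V(x)|/\jb{x}$.
\end{proposition}

\begin{proof}
The vector $z=(q,\dot q)$ satisfies $|\dot z|\le C(1+|z|)$. Gronwall's
inequality, in both directions of time, gives the first claim, and then
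$|\dot z|\le C|\eta|$. We can therefore divide $I$ into a number of
intervals independent of $\eta$, on each of which one fixed coordinate of
$z$ has modulus at least $c|\eta|$. Let $J$ be one of them and let
$\sigma\in\{1,1+\varepsilon\}$. If the large coordinate is some $q_j$,
then $|\dot q|\jb{q}^{-\sigma}\le C$ on $J$. If it is some $\dot q_j$,
then $q_j$ is monotone and $|\dot q|\le C|\dot q_j|$ on $J$, and the
substitution $s=q_j(t)$ gives
\[
 \int_J|\dot q|\jb{q}^{-\sigma}dt
 \le C\int_{|s|\le C|\eta|}\jb{s}^{-\sigma}ds .
\]
Summing over $J$ proves \eqref{eq:traj}.
\end{proof}

The next estimate takes the place of the parametrix.

\begin{proposition}\label{pro:moments}
If $H_0$ is of Yajima type and $N\ge1$ is an integer, then for large
$|\eta|$
\[
 \bigl\|\,|x-q(T)|^Ne^{-iTH_0}\psi_\eta\bigr\|\le C_N|\eta| .
\]
\end{proposition}

\begin{proof}
Put $u(t)=e^{-itH_0}\psi_\eta$ and
\[
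 \cL=\partial_t+iH_0,\qquad Y=x-q(t),\qquad\Pi=P-\dot q(t).
\]
From $[P_j,P_k]=iB_{jk}$ and \eqref{eq:Newton} we obtain the Heisenberg
equations
\begin{equation}\label{eq:Heis}
 [\cL,Y]=\Pi,\qquad[\cL,\Pi]=B(x)\Pi+G(t,x),
\end{equation}
where, with $(\operatorname{div}B)_j=\sum_k\partial_kB_{jk}$,
\[
 G=\bigl(B(x)-B(q)\bigr)\dot q-\bigl(\nabla V(x)-\nabla V(q)\bigr)
   -\tfrac i2\operatorname{div}B(x).
\]
We have $|B(x)-B(q)|\le C|Y|/\jb{q}$. This follows from \eqref{eq:Y} and
the mean value theorem if $|Y|\le\jb{q}/2$, and from the boundedness of
$B$ otherwise. For $\alpha\neq0$ we also have
$|\partial^\alpha B(x)|\le C_\alpha/\jb{x}\le2C_\alpha\jb{Y}/\jb{q}$.
Hence, for every multi-index $\alpha$,
\begin{equation}\label{eq:G}
 |\partial_x^\alpha G|\le C_\alpha\,\kappa(t)\jb{Y},\qquad
 \kappa:=1+|\dot q|/\jb{q}.
\end{equation}

Let $\mu\ge1$. A \emph{word} is a product, possibly empty, of the
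\emph{letters} $\mu$, $\mu Y_j$, $\Pi_j$ $(1\le j\le d)$. Set
\[
 M(t)=\max\{\|w\,u(t)\|:\ w\text{ is a word of at most $N$ letters}\}.
\]
Since $Y=x$ and $e^{-i\eta\cdot x}\,\Pi\,e^{i\eta\cdot x}=P+A(0)$ at
$t=0$, the number $M(0)$ does not depend on $\eta$. We claim that every
word $w$ of at most $N$ letters satisfies
\begin{equation}\label{eq:word}
 \|[\cL,w]u\|\le C_N\bigl(\mu+\kappa/\mu\bigr)M,
\end{equation}
with $C_N$ independent of $\mu$. Indeed, $[\cL,w]$ is a sum of at most $N$
terms, in each of which one letter is replaced according to
\eqref{eq:Heis}. Replacing $\mu Y_j$ by $\mu\Pi_j$ contributes at most
$\mu M$. After replacing $\Pi_j$ by $\sum_kB_{jk}\Pi_k+G_j$, we move
$B_{jk}$ and $G_j$ to the far left, using $\Pi_l\,b=b\,\Pi_l-i\partial_lb$
for a function $b$. Up to factors of modulus one, this produces a bounded
number of terms $(\partial^\alpha B_{jk})w'$ and
$(\partial^\alpha G_j)w''$, where $w'$ has at most $N$ letters and $w''$
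at most $N-1$. The former contribute at most $C_NM$. As $\mu w''$ and
$\mu Y_lw''$ are words of at most $N$ letters, \eqref{eq:G} bounds the
contribution of the latter by
\[
 C_N\kappa\Bigl(\|w''u\|+\sum_l\|Y_lw''u\|\Bigr)
 \le (d+1)\,C_N\frac\kappa\mu\,M .
\]
This proves \eqref{eq:word}.

By Proposition \ref{pro:S} we may apply Duhamel's formula to
$\cL(wu)=[\cL,w]u$, and we get
\[
 M(t)\le M(0)+C_N\Bigl|\int_0^t(\mu+\kappa/\mu)M\,ds\Bigr| .
\]
Gronwall's inequality and the first bound in \eqref{eq:traj} give
\[
 M(T)\le M(0)\,e^{C_N'\mu}\,|\eta|^{C_N'/\mu},
\]
with $C_N'\ge1$ independent of $\mu$. Choose $\mu=C_N'$. The words
$(\mu Y_j)^N$ then yield the assertion.
\end{proof}

We can now prove compactness. The passage from regular to admissible $W$
is the one used in \cite{DF,DFN}.

\begin{theorem}[Localized propagators]\label{the:prop}
Let $H=H_0+W$ with $H_0$ of Yajima type and $W$ admissible. If the flow
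$\chi_T$ of $H_0$ satisfies \eqref{eq:NR}, then $\psi e^{-iTH}\psi$ is
compact on $L^2$.
\end{theorem}

\begin{proof}
By Duhamel's formula, adding a real potential of supremum norm $\delta$
changes $e^{-iTH}$ by at most $|T|\delta$ in operator norm. We may
therefore assume that $W$ is regular. Let $|\eta|$ be large, and for
$0\le\theta\le1$ let $q^\theta$ solve \eqref{eq:Newton} with $V+\theta W$
in place of $V$.

Since $|A(x)|\le C\jb{x}$, condition \eqref{eq:NR} gives
$|\dot q^0(T)|\le C\jb{q^0(T)}$. Hence $|q^0(T)|\ge c|\eta|$ by
Proposition \ref{pro:traj}. The derivative $y=\partial_\theta q^\theta$
has zero initial data, and differentiating the equation gives
\[
 |\ddot y|\le
 C\bigl(1+|\dot q^\theta|\jb{q^\theta}^{-1-\varepsilon}\bigr)
 (|y|+|\dot y|)+|\nabla W(q^\theta)| .
\]
By Gronwall's inequality and Proposition \ref{pro:traj}, uniformly in
$\theta$,
\[
 |y(T)|\le C\sup_{|x|\le C|\eta|}|\nabla W(x)|=o(|\eta|).
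\]
Thus $|q^1(T)|\ge c|\eta|$ as well, and $|x-q^1(T)|\ge c|\eta|$ on
$\supp\psi$. Proposition \ref{pro:moments}, applied to the Yajima type
operator $H$, now shows that
\[
 \|\psi e^{-iTH}\psi_\eta\|\le C_N|\eta|^{1-N}.
\]
Taking $N>1+d/2$, we see that the first sum in \eqref{eq:HS} is finite.
\end{proof}

\section{Proof of the main result}\label{sec:main}

The following statement is \cite[Theorem 5.1]{DFN} with the hypothesis
$V+W\ge-m^2$ removed.

\begin{theorem}[Dynamical Amrein--Berthier inequality]\label{the:AB}
Let $H=H_0+W$ with $H_0$ of Yajima type and $W$ admissible. Suppose that
$T\ne0$ and that the flow $\chi_T$ of $H_0$ satisfies the vertical
nonrefocusing condition \eqref{eq:NR}. For all compact $E,F\subset\rd$
there is $C=C(E,F,T,H)$ such that $u(t)=e^{-itH}u_0$ satisfies
\[
 \|u(t)\|_{L^2}\le C\bigl(\|u(0)\|_{L^2(E^c)}+\|u(T)\|_{L^2(F^c)}\bigr)
\]
for all $u_0\in L^2$ and all $t\in\R$.
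\end{theorem}

\begin{proof}
Put $U=e^{-iTH}$ and $L=\psi U\psi$. Since $\one_FU\one_E=\one_FL\one_E$,
\begin{align*}
 \|u_0\|=\|Uu_0\|
 &\le\|\one_FU\one_Eu_0\|+\|\one_FU\one_{E^c}u_0\|+\|\one_{F^c}Uu_0\|\\
 &\le\|L\|\,\|u_0\|+\|u(0)\|_{L^2(E^c)}+\|u(T)\|_{L^2(F^c)} .
\end{align*}
As $\|u(t)\|=\|u_0\|$, it suffices to prove that $\|L\|<1$. By Theorem
\ref{the:prop}, $K=L^*L$ is a compact nonnegative contraction. So we must
show that the finite dimensional space $\cN=\ker(1-K)$ is trivial. Now
$f\in\cN$ if and only if $\|\psi U\psi f\|=\|f\|$, and $\psi<1$ outside
$\Omega$. Therefore
\begin{equation}\label{eq:N}
 \cN=\{f\in L^2:\ \supp f\subset\Omega,\ \supp Uf\subset\Omega\}.
\end{equation}

\emph{Step 1: $\cN$ lies in the domain of $H$.} This domain is
$\cD=\{f\in L^2:Hf\in L^2\}$, which we equip with the graph norm. By
interior elliptic regularity, $\cD$ embeds continuously in
$H^2_{\mathrm{loc}}$. The commutator $[H,\psi]$ is of first order with
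compactly supported coefficients, so it is compact from $\cD$ to $L^2$ by
Rellich's theorem. In particular $\psi$, like $U$ and $U^{-1}$, is bounded
on $\cD$. Moreover, both $L$ and
\[
 HL=LH+[H,\psi]U\psi+\psi U[H,\psi]
\]
are compact from $\cD$ to $L^2$. This says that $L$ is compact on $\cD$,
and so is $K=\psi U^{-1}\psi L$.

For $f\in\cN$, the continuous functional $\langle\cdot,f\rangle$ on $\cD$
vanishes on $(1-K)\cD$, because $K$ is selfadjoint on $L^2$. The
functional determines $f$, because $\cD$ is dense in $L^2$. By the
Fredholm alternative in $\cD$,
\[
 \dim\cN\le\dim\bigl(\cD/(1-K)\cD\bigr)=\dim(\cN\cap\cD).
\]
Hence $\cN\subset\cD$.

\emph{Step 2: $\cN=\{0\}$.} The operator $H$ does not enlarge supports and
commutes with $U$. By Step 1 and \eqref{eq:N}, it maps $\cN$ into itself.
If $\cN$ were nonzero, it would thus contain an eigenfunction $f\ne0$ of
$H$. This function belongs to $H^2(\rd)$ and is supported in $\Omega$,
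where the coefficients of $H$ are bounded. The eigenvalue equation gives
$|\Delta f|\le C(|f|+|\nabla f|)$, which contradicts Proposition
\ref{pro:UC}.
\end{proof}

\end{document}
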